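# One cutoff suffices: a short proof of the Pelayo–Polterovich–Vũ Ngọc spectral limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelayo, Polterovich and Vũ Ngọc proved from four axioms that the convex hulls of the joint spectra of commuting semiclassical operators determine the convex hull of the classical spectrum. For bounded symbols they proved Hausdorff convergence. We give a one-page proof, whose main step quantizes a single identity $g_0^2+\dots+g_d^2=r^2\chi^2$. This step uses only two of the axioms and proves more: every classical value is a limit of points of the joint spectrum itself, even for unbounded operators. We also show that the reverse inclusion does not follow from the four axioms, which confirms a conjecture of Pelayo and Vũ Ngọc.

## 1. The theorem

Let $M$ be a nonempty manifold. Let $\mathcal A\subset C^\infty(M;\mathbb R)$ be a subalgebra containing the constants and $C_c^\infty(M)$. The parameter $\hbar$ ranges over a set $I\subset(0,1]$ accumulating at $0$. We write $o(1)$ for a number that tends to $0$, or a bounded operator that tends to $0$ in norm, as $\hbar\to0$.

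A *quantization* is a family of $\mathbb R$-linear maps $\operatorname{Op}=\operatorname{Op}_\hbar$ from $\mathcal A$ to the self-adjoint operators on Hilbert spaces $\mathcal H_\hbar\ne0$, satisfying the following axioms.

- **(Q1)** $\operatorname{Op}(1)=\mathrm{Id}+o(1)$.
- **(Q2)** If $f\ge0$, then $\operatorname{Op}(f)\ge-o(1)$.
- **(Q3)** If $0\ne\chi\in C_c^\infty(M)$, then $\liminf_{\hbar\to0}\|\operatorname{Op}(\chi)\|>0$.
- **(Q4)** If $f\in\mathcal A$ and $\chi\in C_c^\infty(M)$, then $\operatorname{Op}(f)\operatorname{Op}(\chi)$ is a bounded operator on $\mathcal H_\hbar$ and equals $\operatorname{Op}(f\chi)+o(1)$.

These are the axioms of [PPV, Definition 4], with $O(\hbar)$ weakened to $o(1)$. For unbounded operators, linearity need only mean that $\operatorname{Op}(sf+tg)$ extends $s\operatorname{Op}(f)+t\operatorname{Op}(g)$. By (Q4), $\operatorname{Op}(\chi)$ is everywhere defined, hence bounded, and it maps into the domain of every $\operatorname{Op}(f)$.

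Let $T_1,\dots,T_d$ be self-adjoint operators depending on $\hbar$, with *principal symbols* $f_j\in\mathcal A$ in the sense that

$$T_j=\operatorname{Op}(f_j)+o(1). \tag{1}$$

This is a weakening of [PPV, equation (7)]; see §5.2. Assume that the $T_j$ commute, meaning that their spectral measures commute. The *joint spectrum* $\Sigma_\hbar\subset\mathbb R^d$ is the support of their joint spectral measure $E$. Put

$$F=(f_1,\dots,f_d),\qquad K_\hbar=\overline{\operatorname{conv}}\,\Sigma_\hbar,\qquad K=\overline{\operatorname{conv}}\,F(M).$$

Convex hulls are taken closed, as they are implicitly in [PPV, Lemma 12].

**Theorem.**

**(a)** *For every $c\in F(M)$, we have $\operatorname{dist}(c,\Sigma_\hbar)\to0$.*

**(b)** *The sets $K_\hbar$ determine $K$, by the formula*
$$K=\{c\in\mathbb R^d:\operatorname{dist}(c,K_\hbar)\to0\}.$$

**(c)** *If $F$ is bounded, then $K_\hbar\to K$ in the Hausdorff metric.*

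The hypotheses pass to any subset $J\subset I$ accumulating at $0$, so the conclusions do too. Parts (b) and (c) are the main results of [PPV], Theorems 7 and 8 there.

## 2. Earlier proofs, and what is new

The proof in [PPV] has three stages.

1. It shows that $\sup\operatorname{spec}\operatorname{Op}(f)\to\sup f$ (Lemma 11 there). This four-step argument takes two nested cutoffs, constructs an approximate fixed vector for the quantization of the outer one, and applies positivity and the Rayleigh formula.
2. It pushes forward the joint spectral measure to identify the top of the spectrum of $\sum\alpha_jT_j$ with the support function of $\Sigma_\hbar$ (Lemma 14).
3. It returns from support functions to sets, using their order, addition and Lipschitz properties and equicontinuity (Lemma 12, Proposition 13 and §7).

The later proofs that I know of in this axiomatic setting build on that argument. Le Floch and Pelayo [LP, §3.1] use it to treat $O(\hbar)$ perturbations. In [LP, §2] they reuse the two-cutoff construction to obtain an invertibility criterion, which is essentially (a) for one bounded operator.

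Pelayo and Vũ Ngọc [PV, Theorem 17] prove that the limit set of $\Sigma_\hbar$ is exactly $\overline{F(M)}$. Their proof quotes Lemma 11 of [PPV] and needs a fifth axiom, $\operatorname{Op}(f)^2=\operatorname{Op}(f^2)+O(\hbar)$ for all $f\in\mathcal A$. Van de Ven [V, Theorem 2.1] proves (a) for one operator on a compact manifold, for quantizations given by coherent states. See [SV, §6.6] for an exposition of the convex hull theorem.

The new ingredient here is Step 1 below, a direct proof of (a) from (Q3) and (Q4) alone. It uses one cutoff and treats all $d$ operators at once, bounded or not. It constructs no approximate fixed vector and does not use the positivity axiom. To my knowledge, (a) has not appeared in this generality without the fifth axiom.

Once (a) is known, Lemmas 11 and 14, the Rayleigh formula and the calculus of support functions are all unnecessary. What remains is the easy upper bound from (Q2), as in [PPV], and a routine compactness argument. The proof quotes only the spectral theorem and the fact that a closed convex set is an intersection of closed half-spaces.

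Completing a sum of squares with a square root is a classical device, familiar from Hörmander's proof of $L^2$-boundedness [H]. The idea of testing on the range of a quantized cutoff comes from [PPV].

## 3. Proof

Let $D=\bigcap_j\operatorname{Dom}T_j$. For $u\in D$ and $c\in\mathbb R^d$, the spectral theorem gives

$$\|(T-c)u\|^2:=\sum_{j=1}^d\|(T_j-c_j)u\|^2=\int_{\Sigma_\hbar}|\lambda-c|^2\,d\langle E(\lambda)u,u\rangle. \tag{2}$$

### Step 1. The spectrum approaches every classical value

Fix $c\in F(M)$ and $r>0$. Choose a nonzero $\chi\in C_c^\infty(M)$ supported in the nonempty open set $\{|F-c|<r\}$. The functions

$$g_0=\chi\sqrt{r^2-|F-c|^2},\qquad g_j=(f_j-c_j)\chi\quad(1\le j\le d),$$

with $g_0$ extended by zero, belong to $C_c^\infty(M)$ and satisfy

$$g_0^2+g_1^2+\dots+g_d^2=r^2\chi^2 .$$

Put $G_j=\operatorname{Op}(g_j)$, $B=\operatorname{Op}(\chi)$ and $b=\|B\|$. By (Q3), $b$ stays away from $0$ for small $\hbar$, so an error $o(1)$ is also $o(b)$ and $o(b^2)$. Hence (Q4) and (1) give

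$$(T_j-c_j)B=G_j+o(b)\quad(1\le j\le d),\qquad \sum_{j=0}^dG_j^2=r^2B^2+o(b^2).$$

The $G_j$ are self-adjoint, so the second relation gives $\sum_{j=0}^d\|G_jv\|^2\le(r^2+o(1))b^2$, uniformly over unit vectors $v$. By (2) and the first relation,

$$\operatorname{dist}(c,\Sigma_\hbar)\,\|Bv\|\le\|(T-c)Bv\|\le\Big(\sum_{j=1}^d\|G_jv\|^2\Big)^{1/2}+o(b)\le(r+o(1))\,b .$$

Take the supremum over $v$ and divide by $b$. We get $\operatorname{dist}(c,\Sigma_\hbar)\le r+o(1)$. Since $r>0$ is arbitrary, this proves (a).

### Step 2. The spectrum obeys every classical linear inequality

Suppose that $\alpha\in\mathbb R^d$ and $a\in\mathbb R$ satisfy $\alpha\cdot F\le a$ on $M$. For a unit vector $u\in D$, put $m(u)=(\langle T_ju,u\rangle)_{j=1}^d$. Apply (Q2) to $a-\alpha\cdot F$. With (Q1) and (1), this gives $\alpha\cdot m(u)\le a+o(1)$, uniformly in $u$.

Every $\lambda\in\Sigma_\hbar$ is a limit of points $m(u)$. Indeed, the spectral projection of the ball of radius $\delta$ about $\lambda$ is nonzero. A unit vector $u$ in its range lies in $D$, and $|m(u)-\lambda|\le\|(T-\lambda)u\|\le\delta$ by Cauchy–Schwarz and (2). So the inequality passes to $\Sigma_\hbar$, and then to its closed convex hull:

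$$\sup_{\lambda\in K_\hbar}\alpha\cdot\lambda\le a+o(1). \tag{3}$$

Since $K$ is the intersection of the closed half-spaces containing $F(M)$, it follows that

$$\hbar_n\to0,\quad \lambda_n\in K_{\hbar_n},\quad\lambda_n\to\lambda\qquad\Longrightarrow\qquad\lambda\in K. \tag{4}$$

### Step 3. Conclusion

Each function $\operatorname{dist}(\cdot,K_\hbar)$ is convex and $1$-Lipschitz. Hence the set of points at which these functions tend to $0$ is convex and closed. It contains $F(M)$ by (a), and it lies in $K$ by (4). So it equals $K$, which proves (b).

Now let $F$ be bounded, so that $K$ is compact. Applying (b) to a finite $\varepsilon$-net of $K$, for each $\varepsilon>0$, gives $\sup_{c\in K}\operatorname{dist}(c,K_\hbar)\to0$.

By (3) in the $2d$ signed coordinate directions, the sets $K_\hbar$ lie in a fixed cube for small $\hbar$. If points $\lambda_n\in K_{\hbar_n}$ with $\hbar_n\to0$ stayed a fixed positive distance from $K$, a subsequence would converge to a point outside $K$. This contradicts (4), and (c) follows. ∎

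## 4. The other statements of [PPV]

**Support functions.** The recovery formula used in [PPV] is

$$\sup_{\lambda\in\Sigma_\hbar}\alpha\cdot\lambda\longrightarrow\sup_M\alpha\cdot F\in(-\infty,+\infty].$$

The lower bound follows from (a) and the upper bound from (3). The case $d=1$ is Lemma 11 there.

**Convex classical spectrum.** If $F(M)$ is bounded and convex, then $\Sigma_\hbar$ itself converges to $\overline{F(M)}$ in the Hausdorff metric. One direction is (a), applied to finite nets of $F(M)$, and the other follows from (c). This is the convergence asserted for toric systems in [PPV, Corollary 16].

**Non-commuting operators.** The proof used only two properties of $\Sigma_\hbar$:

- $\operatorname{dist}(c,\Sigma_\hbar)\le\|(T-c)u\|$ for unit vectors $u\in D$;
- $\Sigma_\hbar\subset\overline{W_\hbar}$, where $W_\hbar=\{m(u):u\in D,\ \|u\|=1\}$.

The joint numerical range $W_\hbar$ has both properties whether or not the $T_j$ commute, because $|m(u)-c|\le\|(T-c)u\|$. So the theorem holds for arbitrary $T_j$ satisfying (1), with $W_\hbar$ in place of $\Sigma_\hbar$. Diagonalizing a density operator shows that $\overline{\operatorname{conv}}\,W_\hbar$ is the closure of the set of mixed-state expectations. This gives the non-commuting extension [PPV, Theorem 25].

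**Berezin–Toeplitz operators.** On a closed prequantizable symplectic manifold, $\operatorname{Op}(f)$ is the compression of multiplication by $f$ to the quantum space. Thus (Q1) and (Q2) hold exactly, and $\|\operatorname{Op}(f)\|\le\sup|f|$ gives (1). Axioms (Q3) and (Q4) are standard properties of this calculus; see [BMS] for Kähler manifolds and [MM] in general. These are the same inputs as in [PPV], and (c) gives Theorem 1 there.

**Pseudodifferential operators.** Take Weyl quantization on $\mathbb R^n$, or patch it by a quadratic partition of unity on a closed manifold. Again the inputs are those of [PPV], and are standard [DS, Chapter 7].

- (Q1) holds exactly, and (Q4) is the composition formula.
- (Q3) follows by testing on $e^{ix\cdot\xi_0/\hbar}\psi(x)$, with $\psi$ a bump function in a chart. The norm of its image under $\operatorname{Op}(\chi)$ tends to $\|\chi(\cdot,\xi_0)\psi\|_{L^2}$.
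- (Q2), for symbols of order zero, is Gårding's inequality.
- (1) holds for $\operatorname{Op}(f_j+\hbar q_\hbar)$, with $(q_\hbar)$ bounded in $C_c^\infty$, by the $L^2$-boundedness theorem.

So (c) gives [PPV, Theorem 2(ii)], where "bounded" means of order zero. For unbounded symbols, (b) gives Theorem 2(i) in every symbol class satisfying the axioms. In fact (Q2) is needed only for the nonnegative functions $a-\alpha\cdot F$, and (a) does not need it at all. Sections 5.2 and 5.3 show that Theorem 2 is false if these provisos are simply dropped.

## 5. Why the statement takes this form

Nothing in this section is used in the proof.

### 5.1. Convex hulls cannot be removed

Pelayo and Vũ Ngọc conjectured [PV, Remark 18] that (Q1)–(Q4) alone do not force the limit set of $\Sigma_\hbar$ to equal $\overline{F(M)}$. By (a), they do force one inclusion. The following example shows that the other can fail, so the conjecture is true.

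Let $M=\mathbb R$. Let $\mathcal A$ be the algebra of sums $p+g$, where $p$ is smooth and $2\pi$-periodic and $g\in C_c^\infty(\mathbb R)$. This decomposition is unique. On $L^2(\mathbb R)\oplus\mathbb C$, define for every $\hbar$

$$\operatorname{Op}(p+g)=(\text{multiplication by }p+g)\ \oplus\ \frac1{2\pi}\int_0^{2\pi}p .$$

If $p+g\ge0$, then $p\ge0$, as one sees far from the support of $g$. So (Q2) holds exactly. Axioms (Q1) and (Q3) are clear. Axiom (Q4) holds exactly, because the second summand vanishes on compactly supported functions.

For $F=(\cos,\sin)$, the two operators commute and $F(M)$ is the unit circle. Their joint spectrum is the circle together with its centre, for every $\hbar$.

### 5.2. Hypothesis (1) loses no generality

In [PPV], a semiclassical operator has the form $\operatorname{Op}(f+\hbar q_\hbar)$, where the $q_\hbar$ are "uniformly bounded" and have a common compact support. Suppose that $|q_\hbar|\le R$ and that (Q2) holds uniformly for the functions $R\pm q_\hbar$. Then $\|\operatorname{Op}(q_\hbar)\|\le R+o(1)$, and (1) follows. This uniformity is used tacitly in deriving [PPV, equation (7)].

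More generally, (1) holds under any reading of "uniformly bounded" for which [PPV, Theorem 8] is true. Applied to $\operatorname{Op}(\hbar q_\hbar)$, whose principal symbol is $0$, that theorem says exactly that $\|\operatorname{Op}(\hbar q_\hbar)\|\to0$.

A bound on $\sup|q_\hbar|$ alone is not enough. Let $\varphi\in C_c^\infty(\mathbb R^n)$ be the convolution square of a nonzero, even, nonnegative bump function. Then $\varphi$ and $\hat\varphi$ are even, nonnegative, and positive at $0$. Set

$$a_t(x,\xi)=\varphi(x)\varphi(\xi)\cos(2t\,x\cdot\xi).$$

The Weyl operator $\operatorname{Op}(a_{1/\hbar})$ has kernel

$$\frac{1}{2(2\pi\hbar)^n}\,\varphi\Big(\frac{x+y}2\Big)\Big[\hat\varphi\Big(\frac{2x}\hbar\Big)+\hat\varphi\Big(\frac{2y}\hbar\Big)\Big].$$

This kernel is nonnegative. For some $\kappa>0$, it is at least $\kappa\hbar^{-n}$ when $|x|\le\kappa\hbar$ and $|y|\le\kappa$. Testing on the indicator functions of these two balls gives

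$$\|\operatorname{Op}(a_{1/\hbar})\|\ge\kappa'\hbar^{-n/2},\qquad\kappa'>0 .$$

So for $n=2$, the spectrum of $\operatorname{Op}(\hbar a_{1/\hbar})$ does not shrink to $\{0\}$.

The same example shows why "bounded" in [PPV, Theorem 2(ii)] must involve derivatives. The class displayed in [PPV, §9.1] only requires all derivatives to be $O(\langle(x,\xi)\rangle^m)$ for some $m$. Add a position variable $s$, and let $f=a_{\log(1+s^2)}(x,\xi)$. This is a bounded function in that class, with $m=1$. Its quantization acts fibrewise in $s$. For fixed $\hbar$, the fibres are bounded and continuous in Hilbert–Schmidt norm, and one of them is $\operatorname{Op}(a_{1/\hbar})$. Hence $\|\operatorname{Op}(f)\|\to\infty$, and Hausdorff convergence fails.

### 5.3. For unbounded symbols, (Q2) is a real hypothesis

The same class contains $f=x_1^2\xi_1^2x_2^2\ge0$ on $T^*\mathbb R^2$. Put $A=\operatorname{Op}(x_1\xi_1)$. The Weyl composition formula gives

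$$\operatorname{Op}(f)=(A^2-\hbar^2/4)\otimes x_2^2 .$$

In the variable $t=\log|x_1|$, the operator $A$ is unitarily equivalent to two copies of $-i\hbar\,d/dt$. So the two factors are essentially self-adjoint on Schwartz space, with spectra $[-\hbar^2/4,\infty)$ and $[0,\infty)$.

A tensor product of essentially self-adjoint operators is essentially self-adjoint, and its spectrum is the closure of the product of the spectra [RS, Theorem VIII.33]. Thus $\operatorname{Op}(f)$ and $\operatorname{Op}(-f)$ both have spectrum $\mathbb R$ for every $\hbar$. The ranges of $f$ and $-f$ are opposite half-lines, so they cannot be recovered from the spectra.

Hence (Q2) fails on this full class, and so does the literal statement of [PPV, Theorem 2(i)]. The axiomatic theorem, proved in §3, is unaffected.

## References

Statement numbers in arXiv papers refer to the arXiv versions.

[BMS] M. Bordemann, E. Meinrenken, M. Schlichenmaier, *Toeplitz quantization of Kähler manifolds and $gl(N)$, $N\to\infty$ limits*, Comm. Math. Phys. 165 (1994), 281–296.

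[DS] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.

[H] L. Hörmander, *Fourier integral operators I*, Acta Math. 127 (1971), 79–183.

[LP] Y. Le Floch, Á. Pelayo, *Spectral asymptotics of semiclassical unitary operators*, arXiv:1506.02873.

[MM] X. Ma, G. Marinescu, *Toeplitz operators on symplectic manifolds*, J. Geom. Anal. 18 (2008), 565–611.

[PPV] Á. Pelayo, L. Polterovich, S. Vũ Ngọc, *Semiclassical quantization and spectral limits of ħ-pseudodifferential and Berezin–Toeplitz operators*, Proc. London Math. Soc. 109 (2014), 676–696; arXiv:1302.0424.

[PV] Á. Pelayo, S. Vũ Ngọc, *Spectral limits of semiclassical commuting self-adjoint operators*, arXiv:1506.04591.

[RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press, 1980.

[SV] D. Sepe, S. Vũ Ngọc, *Integrable systems, symmetries and quantization*, arXiv:1704.06686.

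[V] C. J. F. van de Ven, *The classical limit of mean-field quantum spin systems*, arXiv:2007.03390.
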